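\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\PPP{\mathcal{P}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of superdensity]
{A short proof of superdensity\\ on polysquare surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geodesics, billiards, time-quantitative density}
\subjclass[2010]{11K38, 37E35}

\begin{document}

\begin{abstract}
Beck, Chen and Yang proved that a geodesic on a finite polysquare translation surface is superdense if the continued fraction digits of its slope are bounded and divisible by every street length.
Beck and Chen later removed the divisibility condition.
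We give a short elementary proof of the general result, from Dirichlet's approximation theorem and the divergence of the harmonic series, adapting a counting idea of Boshernitzan.
The resulting constant is exponential in the number of squares, and this type of growth is unavoidable.

A separate short argument recovers the density theorem of Beck, Chen and Yang for infinite square-mazes, with exponent $2$ in place of an exponent greater than~$3$.
\end{abstract}

\maketitle

\section{Density in linear and quadratic time}

\subsection{From the torus to polysquare surfaces}\label{sec1}

How far must a geodesic travel before it has passed within distance $1/n$ of every point of a flat surface?
A comparison of areas shows that a length of order $n$ is needed.
A half-infinite geodesic is called \textit{superdense} if this order suffices, that is, if there is a constant $C$ such that, for every integer $n\ge1$, its initial segment of length $Cn$ gets $(1/n)$-close to every point.
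Our aim is to show that superdensity on polysquare surfaces has a very simple explanation.

On the unit torus, the superdense lines are those with \textit{badly approximable} slope; see Khinchin~\cite[Theorem~26]{K}.
These slopes are the irrational numbers $\alpha=[a_0;a_1,a_2,\ldots]$ with bounded continued fraction digits.
Equivalently, there is a constant $c>0$ such that
\begin{equation}\label{bad}
\Vert q\alpha\Vert\ge\frac{c}{q}
\quad\mbox{for every integer $q\ge1$},
\end{equation}
where $\Vert x\Vert$ is the distance from $x$ to~$\Zz$.
If $a_i\le M$ for all $i\ge1$, then $c=1/(M+2)$ is admissible; see, for instance, \cite[Lemma~2.1]{BC2}.
Taking $q=1$ shows that $c\le1/2$ in any case.

A \textit{polysquare translation surface} $\PPP$ is made of unit squares, with right edges paired with left edges, and top edges with bottom edges, by translations.
Any two squares are required to be joined by a chain of squares glued along edges.
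We write $SR$ for the right neighbor of a square~$S$, and $SU$ for its upper neighbor.
Thus $R$ and $U$ are permutations of the squares, composed from left to right, and they generate a transitive group.
The cycles of $R$ and of $U$ are the horizontal and vertical \textit{streets}.
For example, the L-surface has squares $1,2,3$, with $R=(1\,2)$ and $U=(1\,3)$.

Geodesics have unit speed.
A half-infinite geodesic may start anywhere, but does not meet a singular vertex afterwards.

\begin{thm}\label{thm1}
Let $\PPP$ be a polysquare translation surface with $s$ squares, and let $\alpha$ satisfy \eqref{bad}.
Then every half-infinite geodesic of slope $\alpha$ on $\PPP$ is superdense, with constant
\begin{displaymath}
C=3c^{-1}e^{s/c}(1+\alpha^2)^{1/2}.
\end{displaymath}
\end{thm}

This contains the superdensity theorem of Beck, Chen and Yang \cite[Theorem~6.4.1]{BCY}, where the digits of $\alpha$ must also be divisible by every street length, together with its special case for the L-surface \cite[Theorem~6.1.1]{BCY}.
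Their \textit{shortline method} builds a hierarchy of auxiliary geodesics and magnifies an unvisited interval through it.

Apart from the constant, Theorem~\ref{thm1} itself is due to Beck and Chen, who have given two proofs.
The first~\cite{BC1} is an iteration based on continued fractions and the three-distance theorem.
The second and shorter one~\cite{BC2} follows an interval through repeated splittings, forward and backward in time, with cases according to the sizes of the pieces.
Southerland~\cite{S} treats general translation surfaces by means of bounded Teichm\"uller geodesics in moduli space.

The proof below needs no renormalization and follows no individual interval.
We look instead at the set of \textit{all} points that reach a given target within $t$ steps.
Until this set is the whole space, it grows at every step, and \eqref{bad} bounds the growth from below by a term of a harmonic series.
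There is only room for total growth~$s$.

Bounding a waiting time by a harmonic series is an idea from the work of Boshernitzan on linearly recurrent subshifts; see Besbes, Boshernitzan and Lenz \cite[Section~4]{BBL}, where it is carried out for Delone sets.
What we add is the observation that it applies directly to the edges of a polysquare surface.
No symbolic coding is needed, and neither density nor the torus case is assumed.

Our second result allows infinitely many squares.
The \textit{$\PPP$-distance} between two squares is the least number of moves leading from one to the other, where a move goes any number of squares along a single street.

\begin{thm}\label{thm2}
Let $\PPP$ be a finite or infinite polysquare translation surface in which every street length divides the integer $a\ge2$, and let $\alpha=[a;a,a,\ldots]$.
Consider the geodesic of slope $\alpha$ that enters a square $S_0$ from its bottom left vertex at time~$0$.
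If $Q$ is a point of a square at $\PPP$-distance $d$ from~$S_0$, then for every integer $n\ge1$, the geodesic gets $(1/n)$-close to $Q$ by time $C'\alpha^dn^2$, where
\begin{displaymath}
C'=16(a+2)^2\alpha^7(1+\alpha^2)^{1/2}.
\end{displaymath}
\end{thm}

In an \textit{$\ell$-square-maze}, all streets have length at most~$\ell$, so $a$ may be any positive multiple of~$\ell!$.
Since $C'\alpha^dn^2<n^3$ for $n>C'\alpha^d$, Theorem~\ref{thm2} implies \cite[Theorem~6.5.1]{BCY}, where the exponent of $n$ is $3\log\alpha/(\log\alpha-\log2)+\varepsilon$.

Section~\ref{sec2} contains the whole proof of Theorem~\ref{thm1}.
In Section~\ref{sec3} we prove Theorem~\ref{thm2}, and show that the constant in Theorem~\ref{thm1} has to be exponential in~$s$.

\subsection{Superdensity from the harmonic series}\label{sec2}

\begin{proof}[Proof of Theorem~\ref{thm1}]
After reflecting $\PPP$ if necessary, we may assume that the geodesic travels upward and to the right, so that $\alpha>0$.

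Let $X$ be the set of pairs $(S,y)$, where $S$ is a square and $0\le y<1$.
We view $(S,y)$ as the point at height $y$ on the left edge of~$S$, so that $X$ has total length~$s$.
The line of slope $\alpha$ from this point crosses the vertical street of $S$ in time $\lambda=(1+\alpha^2)^{1/2}$, and arrives at
\begin{displaymath}
T(S,y)=\bigl(SU^{\lfloor y+\alpha\rfloor}R,\{y+\alpha\}\bigr).
\end{displaymath}
This formula defines a length-preserving bijection $T$ of all of~$X$; a line that runs into a vertex is treated like the lines just above it.
The successive visits of a half-infinite geodesic to the vertical edges form an orbit of~$T$.

A vertical street is a cylinder, filled by these parallel crossings.
Hence every point $Q$ of the street lies on the crossing from some $(S,y)$, and
\begin{equation}\label{close}
\mbox{the crossing from $(S,y')$ passes within $|y-y'|$ of $Q$.}
\end{equation}

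For $k\ge1$, cut each edge $\{S\}\times[0,1)$ at the heights $\{-j\alpha\}$, $0\le j<k$.
We call the resulting intervals, closed below and open above, the \textit{$k$-cells}.
Their lengths are governed by the following standard estimate.

\begin{lem}\label{gaps}
The points $\{j\alpha\}$, $0\le j<k$, cut $[0,1)$ into intervals of length at least $c/k$ and less than $2/(ck)$.
The same holds with $-\alpha$ in place of~$\alpha$.
\end{lem}

\begin{proof}
The distance in $\Rr/\Zz$ between two of the points is $\Vert q\alpha\Vert$ for some $1\le q<k$, so \eqref{bad} gives the lower bound.

By Dirichlet's theorem, there are coprime integers $p,q$ with $1\le q\le k$ and $|q\alpha-p|<1/k$.
Then $q>ck$ by \eqref{bad}.
For $0\le j<q$, the numbers $jp/q$ run through all multiples of $1/q$ modulo~$1$, and $|j\alpha-jp/q|<1/k$.
Every point of $\Rr/\Zz$ is therefore at distance less than $1/(2q)+1/k<1/(ck)$ from one of our points, and the upper bound follows.
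Finally, $-\alpha$ also satisfies \eqref{bad}.
\end{proof}

On a $(k+1)$-cell, $\lfloor y+\alpha\rfloor$ is constant, so $T$ is a translation.
The image lies in a single $k$-cell, for an interior point of the image at height $\{-j\alpha\}$, $0\le j<k$, would come from an interior point of the cell at height $\{-(j+1)\alpha\}$.
Consequently,
\begin{equation}\label{refine}
\begin{gathered}
\mbox{if $A$ is a union of $k$-cells,}\\
\mbox{then $A$ and $T^{-1}A$ are unions of $(k+1)$-cells.}
\end{gathered}
\end{equation}

The next lemma, an easy case of the classical minimality argument for interval exchanges~\cite{Ke}, is where the connectedness of $\PPP$ enters.

\begin{lem}\label{grow}
If $A$ is a non-empty union of $k$-cells and $T^{-1}A\subseteq A$, then $A=X$.
\end{lem}

\begin{proof}
The sets $T^{-1}A\subseteq A$ are unions of $(k+1)$-cells of the same total length, so they are equal.

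Call $(S,y)$, with $0<y<1$, a \textit{jump} if it separates a cell in $A$ from a cell outside~$A$.
Every jump has height $\{-j\alpha\}$ for some $1\le j<k$.
If there are jumps, choose one with $j$ maximal.
Its preimage has height $\{-(j+1)\alpha\}\ne0$, and $T$ is a translation near this preimage.
So the preimage is a jump too, contrary to the choice of~$j$.
Thus there are no jumps, and $A$ consists of whole edges.

Write $a_0=\lfloor\alpha\rfloor$.
For any square~$S$, the map $T$ sends points from the left edges of both $S$ and $SU$ to the left edge of $SU^{a_0+1}R$.
Hence $A$ contains all three of these edges or none.
The set of squares with left edge in $A$ is therefore invariant under $U$ and $U^{a_0+1}R$, and so under~$R$.
By transitivity, it contains every square.
\end{proof}

We can now carry out the count.
Let $m\ge2$, let $I$ be an $m$-cell, and put
\begin{displaymath}
A_t=\{x\in X:T^jx\in I\mbox{ for some }0\le j\le t\}.
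\end{displaymath}
Then $A_0=I$ and $A_t=A_{t-1}\cup T^{-1}A_{t-1}$.
By \eqref{refine} and induction, $A_{t-1}$ and $A_t$ are unions of $(m+t)$-cells.
If $A_{t-1}\ne X$, then $A_t$ is strictly larger than $A_{t-1}$ by Lemma~\ref{grow}.
It thus gains a whole $(m+t)$-cell, of length at least $c/(m+t)$ by Lemma~\ref{gaps}.
It follows that if $A_N\ne X$, then
\begin{equation}\label{harmonic}
s\ge|A_N|\ge\frac{c}{m}+\frac{c}{m+1}+\cdots+\frac{c}{m+N}>c\log\frac{m+N+1}{m}.
\end{equation}
For $N=\lfloor me^{s/c}\rfloor-2$, the right hand side exceeds~$s$.
With this $N$ we therefore have $A_N=X$, so \textit{every orbit of $T$ visits every $m$-cell within $N$ steps}.

Given $n\ge1$ and $Q\in\PPP$, take $m=\lceil2n/c\rceil\le3n/c$, and let $I$ be the $m$-cell containing the starting point of a crossing through~$Q$.
By Lemma~\ref{gaps}, its length is less than $1/n$.
Our geodesic reaches a vertical edge by time~$\lambda$, and reaches $I$ after at most $N$ further crossings.
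By \eqref{close}, its next crossing gets $(1/n)$-close to~$Q$.
The total time is at most
\begin{displaymath}
(N+2)\lambda\le me^{s/c}\lambda\le Cn.
\qedhere
\end{displaymath}
\end{proof}

\begin{remark}
The applications in \cite[Section~6.4]{BCY} follow as usual.
A billiard orbit in a region of $s$ squares lifts to a geodesic on a translation surface made of four reflected copies of the region.
The projection back is onto and does not increase distances.
So every half-infinite billiard orbit with badly approximable initial slope is superdense, with $4s$ in place of $s$ in the constant.
For the cube surface, one uses four rotated copies.
\end{remark}

\subsection{Steering a geodesic through a square-maze}\label{sec3}

On an infinite surface, \eqref{harmonic} says nothing, and we construct the required visit explicitly.
We use the standard words of a Sturmian sequence \cite[Chapter~2]{L}, and the expansion of its prefixes that corresponds to Ostrowski's number system~\cite{O}.
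The low digits of the expansion will select the height on an edge, and the high digits will select the edge.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We keep the notation $(S,y)$ and~$\lambda$.
Note that \eqref{close} remains valid, that $\alpha=a+1/\alpha$, and that \eqref{bad} holds with $c=1/(a+2)$.

Follow the half-line $y=\alpha x$, $x>0$, in the plane, writing $R$ whenever $x$ is an integer and $U$ whenever $y$ is an integer.
This gives an infinite word~$w$, in which the $i$-th letter $R$ is preceded by exactly $\lfloor i\alpha\rfloor$ letters~$U$.

A finite word $Z$ acts on the squares as a product of the permutations $R$ and~$U$.
If it has $i$ letters $R$ and $j$ letters~$U$, put $\delta(Z)=i\alpha-j$, so that $\delta$ is additive under concatenation.
If $Z$ is the prefix of $w$ that ends with the $i$-th letter~$R$, then $\delta(Z)=\{i\alpha\}$, and
\begin{equation}\label{position}
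\mbox{at time $i\lambda$, the geodesic is at $(S_0Z,\delta(Z))$.}
\end{equation}

Define words by
\begin{equation}\label{words}
W_{-1}=R,\quad W_0=U,\quad W_{k+1}=W_k^aW_{k-1}\quad(k\ge0),
\end{equation}
and let $r_k$ be the number of letters $R$ in~$W_k$.
Part (ii) of the next lemma is the algebraic counterpart of the shortlines of~\cite{BCY}.

\begin{lem}\label{standard}
For every $k\ge0$, the following hold.

\emph{(i)} The word $W_k$ is a prefix of~$w$.

\emph{(ii)} It acts on the squares as $U$ if $k$ is even, and as $R$ if $k$ is odd.

\emph{(iii)} We have $|\delta(W_k)|=\alpha^{-k}$, and $\alpha^{k-2}\le r_k\le\alpha^{k-1}$ if $k\ge1$.
\end{lem}

\begin{proof}
(i) Interchanging the letters of $w$ gives the word of slope $1/\alpha$.
Since $\lfloor i\alpha\rfloor=ia+\lfloor i/\alpha\rfloor$, inserting $U^a$ before each $R$ of that word gives back~$w$.
So $w$ is fixed by the substitution $U\mapsto U^aR$, $R\mapsto U$.
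It begins with~$U$, and the $k$-th iterate of the substitution takes $U$ to~$W_k$.

(ii) Both $U^a$ and $R^a$ act trivially.
By induction, so does $W_k^a$, and hence $W_{k+1}$ acts as~$W_{k-1}$.

(iii) Both $\delta(W_k)$ and $r_k$ satisfy the recurrence $x_{k+1}=ax_k+x_{k-1}$, as do $\alpha^k$ and $(-\alpha)^{-k}$.
The values $\delta(W_{-1})=\alpha$ and $\delta(W_0)=-1$ give $\delta(W_k)=-(-\alpha)^{-k}$.
The bounds on $r_k$ hold for $r_1=1$ and $r_2=a$, and so for all $k\ge1$.
\end{proof}

\begin{lem}\label{steer}
Let $k\ge0$.

\emph{(i)} A proper prefix of $W_k$ moves every square a $\PPP$-distance at most~$k$.

\emph{(ii)} Let $S$ have $\PPP$-distance at most $D$ from~$S_0$.
Then there is a word $Y$ such that $S_0Y=S$, $|\delta(Y)|<\alpha^{1-k}$, and $YW_k$ is a prefix of $W_{k+D+1}$.
\end{lem}

\begin{proof}
(i) By \eqref{words}, a proper prefix of $W_{k+1}$ is a power of $W_k$ followed by a proper prefix of $W_k$ or~$W_{k-1}$.
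The power makes at most one move, by Lemma~\ref{standard}(ii).
The only proper prefix of $W_{-1}$ or $W_0$ is empty, so the claim follows by induction.

(ii) Consider the words
\begin{displaymath}
Y=W_{k+D}^{b_{k+D}}\cdots W_{k+1}^{b_{k+1}}W_k^{b_k},
\quad 0\le b_j<a.
\end{displaymath}
By Lemma~\ref{standard}(ii), the $D+1$ factors make alternately horizontal and vertical moves.
Each move can be chosen freely, and may be trivial, since street lengths divide~$a$.
A shortest route from $S_0$ to $S$ also alternates, and we have a spare factor in case it starts in the other direction.
So we can arrange that $S_0Y=S$.

As $W_j^{b_j}W_j$ is a prefix of $W_{j+1}$, taking $j=k,\ldots,k+D$ in turn shows that $YW_k$ is a prefix of $W_{k+D+1}$.
Finally, since $a<\alpha$, we have $|\delta(Y)|\le(a-1)\sum_{j\ge k}\alpha^{-j}<\alpha^{1-k}$.
\end{proof}

The point $Q$ lies on the crossing from some $(S',y)$, where $S'$ has $\PPP$-distance at most $d+1$ from~$S_0$.
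Let $k$ be the integer with
\begin{equation}\label{choice}
\alpha^{k-3}<4n/c\le\alpha^{k-2}.
\end{equation}

We first select the height.
Since $r_k\ge4n/c$, Lemma~\ref{gaps} shows that the points $\{i\alpha\}$, $0\le i<r_k$, cut $[0,1)$ into intervals shorter than $1/(2n)$.
The one containing $y$ has an endpoint $\{i\alpha\}$ with $1\le i<r_k$.
Let $Z$ be the prefix of $w$ ending with the $i$-th letter~$R$.
Then $Z$ is a proper prefix of~$W_k$, and $|\delta(Z)-y|<1/(2n)$.

Next we select the edge.
Let $S$ be the square with $SZ=S'$.
By Lemma~\ref{steer}(i), its $\PPP$-distance from $S_0$ is at most $D=k+d+1$.
Take $Y$ as in Lemma~\ref{steer}(ii).
Then $YZ$ is a prefix of $w$ that ends with $R$ and has fewer than $r_{2k+d+2}$ letters~$R$.
Moreover,
\begin{displaymath}
S_0YZ=S'
\quad\mbox{and}\quad
|\delta(YZ)-y|<\alpha^{1-k}+\frac{1}{2n}<\frac{1}{n}.
\end{displaymath}
By \eqref{position} and \eqref{close}, the crossing that follows $YZ$ gets $(1/n)$-close to~$Q$.
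In view of \eqref{choice}, it is completed by time
\begin{displaymath}
r_{2k+d+2}\lambda\le\alpha^{2k+d+1}\lambda<16c^{-2}\alpha^{d+7}n^2\lambda=C'\alpha^dn^2.
\qedhere
\end{displaymath}
\end{proof}

\begin{remark}
Lemma~\ref{steer}(i) expresses the logarithmic escape rate observed in \cite[Section~6.5]{BCY}, and it shows why the constant in Theorem~\ref{thm1} is exponential in~$s$.
Take a staircase of $s\ge3$ squares $S_0,\ldots,S_{s-1}$, in which $S_i$ and $S_{i+1}$ form a horizontal street for even $i$ and a vertical street for odd~$i$, and all other streets have length~$1$.
Let $a=2$, so that $\alpha=1+\sqrt2$.

The square $S_{s-1}$ has $\PPP$-distance $s-1$ from~$S_0$.
Hence the geodesic of Theorem~\ref{thm2} cannot enter it before completing the word~$W_{s-2}$, which takes time at least $r_{s-2}\lambda>\alpha^{s-4}$.
It must enter this square to get $(1/3)$-close to its center.
Any superdensity constant for this geodesic is therefore at least $(1+\sqrt2)^{s-4}/3$.
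\end{remark}

\end{document}
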